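\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}

\begin{document}

\begin{center}
{\Large\bf Noncommutative ${\cal N}=1$ super Yang-Mills and the Seiberg-Witten map: all-loop renormalisability at first order in $\theta$ and its failure at second order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noncommutative ${\cal N}=1$ SU(N) super Yang-Mills theory, defined by means of the Seiberg-Witten map, is known to be renormalisable at one loop and first order in $\theta^{\mu\nu}$. We show that at this order in $\theta$ it is renormalisable to all loops, for every $N\geq3$, that it has an anomaly-free supersymmetry, and that there is a scheme in which $\theta$ does not run. The reason is that the noncommutative vertex is a supersymmetry descendant of a three-gaugino operator which has nothing to mix with. The U(N) theory, which is not renormalisable at finite $N$, becomes so at first order and to all loops after the addition of a single parameter. We also obtain, in closed form and to all orders in $\theta$, the one-loop divergence on constant Cartan backgrounds. It shows that the SU(N) theory, with or without gauginos, is not renormalisable at second order, for any $N\geq2$ and any $\theta$ that is not light-like.
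\end{abstract}

\section{Introduction}

Gauge fields on Moyal space can be written in terms of ordinary gauge fields by means of the Seiberg-Witten map \cite{SW}. In the enveloping algebra formalism \cite{Jurco} this is taken as a definition, which makes sense for any gauge group, and the ordinary fields are the ones that are quantised. The term of order $\theta^n$ in the resulting action has dimension $4+2n$. Power counting thus allows many counterterms that are absent from the classical action, and one would like to know how far the noncommutative structure keeps them away.

Most of what is known concerns one loop and first order in $\theta$. There, pure SU(N) Yang-Mills theory is renormalisable \cite{BLR}, whereas Dirac fermions give rise to divergences that cannot be absorbed \cite{Wulkenhaar,BR}. Certain chiral theories with anomaly-safe groups are renormalisable on shell \cite{GUT}. Results to all orders in $\theta$ exist for the photon self-energy \cite{Bichl} and for matter determinants \cite{Matter}. When $\theta$ is treated exactly, the on-shell effective action of the U(N) theory is the same in both sets of variables \cite{MTY}, and the two-point function of the SU(N) theory displays UV/IR mixing \cite{MTYSUN}.

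The supersymmetric case was studied by Mart\'{\i}n and Tamarit \cite{MT}. By an explicit computation at one loop and first order in $\theta$, they found that the SU(N) theory is renormalisable and that the U(N) theory is so only at large $N$. The SU(N) result was unexpected. The Seiberg-Witten map carries the supersymmetry of the U(N) theory over to the ordinary fields \cite{MTsusy}, but the transformations do not preserve tracelessness. It was suggested in refs.~\cite{MT,Status} that some symmetry must nevertheless be at work. To our knowledge it has remained open whether this is so, whether renormalisability survives at higher loops, and whether it survives at higher orders in $\theta$.

The aim of this paper is to answer these three questions. We shall show the following.
\begin{itemize}
\item At first order in $\theta$ the SU(N) theory is supersymmetric and renormalisable to all loops, for every $N\geq3$. The noncommutative scale can be defined so that it does not run at any loop order.
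\item At the same order, the U(N) theory is renormalisable to all loops, for finite $N$, if a second coupling $e$ is introduced as in eq.~\eqref{Sext} below. For $N\geq2$ this coupling is necessary.
\item On constant Cartan backgrounds the one-loop divergence of both theories is given, to all orders in $\theta$, by eq.~\eqref{pole}. It contains double-trace terms which make the SU(N) theory nonrenormalisable at order $\theta^2$, unless $\theta$ is light-like.
\end{itemize}

Several ingredients are taken from earlier work. In ${\cal N}=4$ Yang-Mills theory the leading noncommutative deformation is a descendant of a half-BPS operator \cite{FLZ,CDI}. We use an ${\cal N}=1$ analogue of this fact, in a theory which is not conformal and in which the operator has an anomalous dimension. Supersymmetry is handled with the algebraic methods of refs.~\cite{White,MPW,Brandt}. The second computation uses the idea that a U(1) field strength acts as an effective metric \cite{Rivelles,Yang,Steinacker}. Double-trace terms are familiar from the nonplanar effective action of the unexpanded U(N) theory \cite{Nonplanar}.

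Section 2 describes the model and the results on the commutative theory that we need. In section 3 we identify the first-order vertex with a supersymmetry descendant. The one-loop divergence is computed in section 4, renormalisability is analysed in section 5, and section 6 contains our conclusions. An appendix deals with on-shell operators modulo total derivatives.

\section{The model and the algebraic method}

\subsection{The action and the Seiberg-Witten map}

We follow the conventions of ref.~\cite{MT}. The action is
\begin{equation}\label{S}
S=\frac1{g^2}\int d^4x\,\Tr\Big(-\frac12F_{\mu\nu}\star F^{\mu\nu}+i\bar\Lambda\star\gamma^\mu\hat D_\mu\Lambda\Big),
\end{equation}
where $\Lambda$ is a Majorana spinor, $\hat D_\mu=\partial_\mu-i[A_\mu,\,\cdot\,]_\star$, and $\star$ is the Moyal product with parameter $h\theta^{\mu\nu}$. The fields and the gauge parameter $C$ solve the Seiberg-Witten equations \cite{SW}
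\begin{equation}\label{flow}
\begin{aligned}
\partial_hA_\mu&=-\tfrac14\theta^{\rho\sigma}\{A_\rho,\partial_\sigma A_\mu+F_{\sigma\mu}\}_\star, &
\partial_hC&=-\tfrac14\theta^{\rho\sigma}\{A_\rho,\partial_\sigma C\}_\star,\\
\partial_h\Lambda&=\cT\Lambda, &
\cT&=-\tfrac14\theta^{\rho\sigma}\{A_\rho,(\partial_\sigma+\hat D_\sigma)\,\cdot\,\}_\star ,
\end{aligned}
\end{equation}
which imply $\partial_hF_{\mu\nu}=\cT F_{\mu\nu}+\frac12\theta^{\rho\sigma}\{F_{\mu\rho},F_{\nu\sigma}\}_\star$. At $h=0$ they reduce to the ordinary fields $a_\mu$, $f_{\mu\nu}$, $\lambda$, with covariant derivative $D_\mu$. Other Seiberg-Witten maps are obtained by adding covariant terms to $a_\mu$ and $\lambda$.

The ordinary fields are $N\times N$ matrices. We use generators $T^A=(T^0,T^a)$ with $\Tr T^AT^B=\frac12\delta^{AB}$, and write $d_{ABC}=2\Tr T^A\{T^B,T^C\}$ and $u=\lambda^0$. The SU(N) theory is defined by taking the ordinary fields to be traceless. Expanding $S=S^{(0)}+hS^{(1)}+\dots$, one has \cite{MT}
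\begin{equation}\label{S1}
S^{(1)}=\frac1{g^2}\int d^4x\,\theta^{\rho\sigma}\Tr\Big(\frac14f_{\rho\sigma}f_{\mu\nu}f^{\mu\nu}-f_{\mu\rho}f_{\nu\sigma}f^{\mu\nu}\Big)+\text{gaugino terms}.
\end{equation}
The action is invariant under parity and under the rigid R-symmetry which gives charges $+1$ and $-1$ to the Weyl components $\lambda_\alpha$ and $\bar\lambda_\da$. It is also invariant under charge conjugation, $\phi\to-\phi^T$ for every matrix field, combined with $\theta\to-\theta$. Hence $S^{(1)}$ is C-odd.

We shall need the variations $v_\mu=\delta A_\mu$ and $\psi=\delta\Lambda$ induced by a variation of the ordinary fields. Varying eq.~\eqref{flow} and using $\hat D_\mu A_\rho=F_{\mu\rho}+\partial_\rho A_\mu$, we get
\begin{align}
\partial_hv_\mu&=\cT v_\mu+\tfrac12\theta^{\rho\sigma}\{v_\rho,F_{\mu\sigma}\}_\star+\hat D_\mu\chi(v),\label{vflow}\\
\partial_h\psi&=\cT\psi-\tfrac12\theta^{\rho\sigma}\{v_\rho,\hat D_\sigma\Lambda\}_\star+i[\chi(v),\Lambda]_\star,\label{psiflow}
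\end{align}
where $\chi(v)=\frac14\theta^{\rho\sigma}\{A_\rho,v_\sigma\}_\star$. The terms containing $\chi$ are gauge transformations. The gauge variation $v_\mu=\hat D_\mu C$ solves eq.~\eqref{vflow}, and $\partial_hC=\cT C+\chi(\hat DC)$. Since $C$ is arbitrary at any given $h$, it follows that for every adjoint field $\Phi$
\begin{equation}\label{Dflow}
(\partial_h-\cT)\hat D_\mu\Phi=\hat D_\mu(\partial_h-\cT)\Phi+\tfrac12\theta^{\rho\sigma}\{\hat D_\rho\Phi,F_{\mu\sigma}\}_\star .
\end{equation}

As in ref.~\cite{MT}, we call the theory renormalisable at a given order in $h$ if its divergences can be absorbed in $g$, in $h$, in field redefinitions and in changes of the Seiberg-Witten map. A regulator that violates the Slavnov-Taylor identity requires symmetry-restoring counterterms as well, already at $h=0$. These are fixed by the identity and introduce no parameters.

\subsection{Composite operators in the commutative theory}\label{framework}

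At first order in $h$ the effective action is that of the commutative theory with one insertion of $S^{(1)}$. Let $\cO$ be the space of local gauge invariant polynomials modulo the commutative equations of motion. We use the following known results for commutative SU(N) super Yang-Mills theory in the Wess-Zumino gauge.
\begin{enumerate}
\item[(i)] There is a renormalised 1PI functional $\Gamma$ satisfying, to all loops, a Slavnov-Taylor identity which includes supersymmetry and translations through constant ghosts $\zeta,\bar\zeta$ and $\xi^\mu$ \cite{White,MPW,Capri}. The only candidate anomaly is proportional to $d_{abc}$ and is excluded by C-invariance. The linearised Slavnov-Taylor operator $\cB$ of $\Gamma$ is nilpotent.
\item[(ii)] $\Gamma$ is annihilated by a Callan-Symanzik operator $\cC=\mu\partial_\mu+\beta\partial_g+\dots$, where $\beta=-3Ng^3/16\pi^2+O(g^5)$ and the dots stand for operators that count the fields minus their sources \cite{MPW,Capri}. These preserve the form of the identity, so $\cC$ commutes with $\cB$.
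\item[(iii)] The quantum action principle holds \cite{PS}. Each local polynomial $\Delta(x)$ in the fields and sources has a renormalised insertion $\Delta\cdot\Gamma=\Delta+O(\hbar)$. This correspondence is linear and injective, and it commutes with $\partial_\mu$ and with the linear symmetries. The operators $\cB$ and $\cC$ map insertions to insertions. We use a mass-independent scheme, in which they preserve the dimension.
\item[(iv)] Let $s_0$ be the classical gauge BRST differential, sources included. Its cohomology on local polynomials is the tensor product of $\cO$ with the algebra generated by the ghost polynomials $\Tr c^3,\Tr c^5,\dots$ \cite{BBH}. In particular $H^0(s_0)=\cO$, and $H^k(s_0)=0$ for $k<0$ and for $k=1$.
\end{enumerate}

By (iii), $\cB$ and $\cC$ may be regarded as acting on polynomials whose coefficients are power series in $\hbar$ (see also ref.~\cite{Barnich}). Let $s=s_0+O(\hbar)$ be the part of $\cB$ without constant ghosts, and put $\cO_\hbar=H^0(s)$. Since $H^1(s_0)=0$, every class in $\cO$ can be corrected, order by order, to an $s$-cocycle. Since $H^{-1}(s_0)=0$, no nontrivial class becomes trivial at higher order. Thus $\cO_\hbar$ has a basis consisting of one renormalised operator for each basis element of $\cO$, with the same quantum numbers. Likewise $H^k(s)=0$ for $k<0$.

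The terms of $\cB$ linear in $\zeta$ and $\bar\zeta$ induce operators $Q_\alpha$ and $\bar Q_\da$ on $\cO_\hbar$. The terms of $\cB^2=0$ of second order in the constant ghosts give \cite{MPW}
\begin{equation}\label{algebra}
\{Q_\alpha,Q_\beta\}=\{\bar Q_\da,\bar Q_\db\}=0,\qquad \{Q_\alpha,\bar Q_\da\}\propto\partial_{\alpha\da}.
\end{equation}
By (ii), the operator that $\cC$ induces on $\cO_\hbar$ commutes with $Q$, $\bar Q$ and $\partial_\mu$.

For U(N) the commutative theory is the product of the SU(N) theory and a free multiplet. At first order in $h$ the U(1) legs of the single noncommutative vertex are external, since their self-contractions vanish. Hence $\cO_\hbar$ is the tensor product of the SU(N) space with the free one, and everything just said about $\cO_\hbar$ continues to hold.

Let $\cO^-$ be the C-odd part of $\cO$. For U(N) we omit from it the terms linear in the fields, which decouple. Every invariant bilinear is C-even, so all terms in $\cO^-$ contain at least three fields. The integrated operators form the space $\cV=\cO^-/\partial\cO^-$, and we define $\cO^-_\hbar$ and $\cV_\hbar$ in the same way. On $\cV$ and $\cV_\hbar$ all the supercharges anticommute.

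\section{The first-order vertex as a supersymmetry descendant}

\subsection{Supersymmetry at first order}

The U(N) action \eqref{S} is invariant under the usual supersymmetry transformations of $A_\mu$ and $\Lambda$, and these are induced by transformations of the ordinary fields \cite{MTsusy}. We need the latter in covariant form. Let $\delta_0$ be the commutative transformation and $q_\mu=\delta_0a_\mu$. From eqs.~\eqref{vflow} and \eqref{psiflow}, up to a gauge transformation and to terms $O(h^2)$,
\begin{equation}\label{susy}
\begin{aligned}
\delta a_\mu&=q_\mu-\frac h2\theta^{\rho\sigma}\{q_\rho,f_{\mu\sigma}\},\\
\delta\lambda&=\delta_0\lambda\Big|_{f_{\mu\nu}\to f_{\mu\nu}+\frac h2\theta^{\rho\sigma}\{f_{\mu\rho},f_{\nu\sigma}\}}+\frac h2\theta^{\rho\sigma}\{q_\rho,D_\sigma\lambda\}.
\end{aligned}
\end{equation}
Writing $\delta=\delta_0+h\delta_1$, invariance at first order reads
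\begin{equation}\label{inv}
\delta_0S^{(1)}+\delta_1S^{(0)}=0 .
\end{equation}
The variation $\delta_1$ is not traceless. However, when the fields are traceless so are the commutative equations of motion, and the trace of $\delta_1$ drops out of $\delta_1S^{(0)}$. The SU(N) action is therefore invariant, up to $O(h^2)$, under the traceless part of eq.~\eqref{susy}.

Since $\delta_1$ is covariant, eq.~\eqref{inv} says that a gauge invariant polynomial has zero integral. By the covariant Poincar\'e lemma \cite{BDK,BBH}, such a polynomial is the divergence of a gauge invariant current, up to characteristic classes. These contain at most two fields and cannot occur here. Hence, for both gauge groups,
\begin{equation}\label{QS}
Q_\alpha S^{(1)}=\bar Q_\da S^{(1)}=0\quad\text{in }\cV .
\end{equation}

\subsection{Classification of the invariants}\label{classification}

Let $\theta^{\alpha\beta}$ be the self-dual part of $\theta$; the other part is related to it by parity. Consider the Lorentz scalars $V\in\cV$ obtained by contracting $\theta^{\alpha\beta}$ with an operator of dimension six and R-charge zero. We write $f_{\alpha\beta}$ and $\bar f_{\da\db}$ for the two halves of the field strength.

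To a term with $n$ fields we assign its amplitude, a polynomial in commuting spinors $z_i,\tilde z_i$, $i=1,\dots,n$. It is obtained by the replacements
\[
f\to z^2,\qquad\lambda\to z,\qquad\bar\lambda\to\tilde z,\qquad\bar f\to\tilde z^2,\qquad D\to z\tilde z,
\]
followed by (anti)symmetrisation. As shown in appendix A, the amplitude of the terms with fewest fields is well defined modulo the total momentum $P=\sum_iz_i\tilde z_i$. Lorentz invariance makes it a polynomial in the usual brackets $\langle ij\rangle$ and $[ij]$, times one factor $\langle i\theta j\rangle=\theta^{\alpha\beta}z_{i\alpha}z_{j\beta}$.

At dimension six only $n=3$ and $n=4$ occur. For $n=3$ there are two brackets besides $\langle i\theta j\rangle$. The relations $\sum_j\langle ij\rangle[jk]=0$ imply that every product $\langle ij\rangle[kl]$ vanishes modulo $P$, so both brackets are of the same kind.

If both are angle brackets, the fields are $fff$. If both are square brackets, the total helicity and R-charge leave $f\bar f\bar f$ and $\lambda\bar\lambda\bar f$. The first has no derivatives. The second has one, and its two structures $\langle1\theta1\rangle[13][23]$ and $\langle1\theta2\rangle[23]^2$ are related by $\sum_i\langle1\theta i\rangle[i3]=0$. For $n=4$ the fields are four gauginos without derivatives. The complete list is thus
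\begin{equation}\label{list}
\begin{aligned}
fff&:\ \Pi_{ABC}(z_1,z_2,z_3), & f\bar f\bar f&:\ t_{ABC}\langle1\theta1\rangle[23]^2,\\
\lambda\bar\lambda\bar f&:\ r_{ABC}\langle1\theta1\rangle[13][23],\qquad & \lambda\lambda\bar\lambda\bar\lambda&:\ c_{ABCD}\langle1\theta2\rangle[34],
\end{aligned}
\end{equation}
where $\Pi$ is a polynomial and $t_{ABC}=t_{ACB}$.

Now suppose that $\bar QV=0$ and $t=0$. On shell, and up to terms with more fields, $\bar Q$ annihilates $\lambda$ and $\bar f$ and acts as $f\to D\lambda$, $\bar\lambda\to\bar f$. In either case the amplitude is multiplied by the $\tilde z$ of the transformed field. Up to nonzero constants, the cubic amplitudes of $\bar QV$ are then
\begin{equation}
\lambda ff:\ \tilde z_1\Pi_{ABC},\qquad
\lambda\bar f\bar f:\ \langle1\theta1\rangle[23]\big(r_{ABC}[13]\tilde z_2-r_{ACB}[12]\tilde z_3\big).
\end{equation}
Both must vanish whenever $P=0$.

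Take the $z_i$ generic and $(\tilde z_1,\tilde z_2,\tilde z_3)=(\langle23\rangle,\langle31\rangle,\langle12\rangle)\tilde z$. Then $P=0$, and the first amplitude gives $\Pi=0$. Take next the $\tilde z_i$ generic and $(z_1,z_2,z_3)=([23],[31],[12])z$. Since $\tilde z_2$ and $\tilde z_3$ are independent, the second amplitude gives $r=0$. Hence $V$ is quartic. Its variation has the $\lambda\lambda\bar f\bar\lambda$ amplitude $c_{ABCD}\langle1\theta2\rangle[34]\tilde z_3$, and generic four-point kinematics gives $c=0$.

We conclude that \emph{a $\bar Q$-invariant $V$ is determined by the colour tensor $t_{ABC}$ of its $f\bar f\bar f$ term.}

\subsection{Final expression}

For any invariant tensor $t_{ABC}=t_{ACB}$ define
\begin{equation}\label{X}
X_\alpha=t_{ABC}\,\lambda^A_\alpha\,\bar\lambda^B_\da\bar\lambda^{C\da}.
\end{equation}
The operator $\theta^{\alpha\beta}\bar Q^2Q_\alpha X_\beta$ is $\bar Q$-invariant, because three $\bar Q$'s give zero. Its $f\bar f\bar f$ term arises when $Q$ acts on $\lambda$ and one $\bar Q$ acts on each $\bar\lambda$, and is a fixed nonzero multiple of $t_{ABC}$. These descendants therefore exhaust the invariants.

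For antisymmetric tensors write $x\cdot y=x_{\mu\nu}y^{\mu\nu}$, let $x^\pm$ be the (anti-)self-dual parts, and set
\begin{equation}\label{K}
K(x;y,y')=(\theta\cdot x^+)(y^-\!\cdot y'^-)+(\theta\cdot x^-)(y^+\!\cdot y'^+).
\end{equation}
The bosonic density in eq.~\eqref{S1} equals $-\frac1{2g^2}\Tr K(f;f,f)$, so its tensor $t$ is a nonzero multiple of $d_{ABC}$. We split the corresponding operator \eqref{X} according to its U(1) content:
\begin{equation}\label{Xk}
X_1=d_{abc}\lambda^a(\bar\lambda^b\bar\lambda^c),\quad
X_2=\nu\,u(\bar\lambda^a\bar\lambda^a),\quad
X_3=2\nu\,\lambda^a(\bar\lambda^a\bar u),\quad
X_4=\nu\,u(\bar u\bar u),
\end{equation}
with $\nu=\sqrt{2/N}$. By eq.~\eqref{QS} and subsection \ref{classification}, the following holds in $\cV$, gaugino terms included:
\begin{equation}\label{descendant}
S^{(1)}=\frac1{g^2}\sum_{k=1}^4V_k,\qquad
V_k=\kappa\int d^4x\,\theta^{\alpha\beta}\bar Q^2Q_\alpha X_{k\beta}+\text{parity image}.
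\end{equation}
Here $\kappa\neq0$ is a numerical constant, the same for all $k$. For SU(N) only $V_1$ is present. It vanishes for $N=2$. For $N\geq3$ it is the only parity-even invariant up to a factor, since $d_{abc}$ is then the only invariant tensor symmetric in $b,c$.

\section{Computation of the one-loop divergence on constant backgrounds}

In this section we keep all orders in $h$ and use dimensional regularisation in $4-2\epsilon$ dimensions. We take $\lambda=0$ and a diagonal background with entries $a_{i\mu}=-\frac12f_{i\mu\nu}x^\nu$, where the $f_i$ are constant. For SU(N), $\sum_if_i=0$. Three remarks are needed first.
\begin{itemize}
\item These backgrounds solve the equations of motion to all orders in $h$, because no covariant vector can be built from $f_i$ and $\theta$ alone. The divergence on them is therefore independent of the gauge fixing \cite{Onshell}.
\item The divergence of a gauge invariant current vanishes on them. By the covariant Poincar\'e lemma, a parity-even gauge invariant functional thus has a well-defined density on these backgrounds. Counterterms that come from covariant field redefinitions, or from changes of the Seiberg-Witten map, have zero density.
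\item Eq.~\eqref{flow} keeps $A_\mu$ diagonal and linear in $x$. The entries of the noncommutative field strength and the classical density are known \cite{SW,Yang}. In matrix notation for the Lorentz indices they are
\begin{equation}\label{classical}
F_i=(1+hf_i\theta)^{-1}f_i,\qquad \cL=-\frac1{2g^2}\sum_iw_i\,F_i\cdot F_i,\qquad w_i=\sqrt{\det(1+hf_i\theta)} .
\end{equation}
\end{itemize}
The unbroken abelian gauge symmetry splits the quadratic action into one block for each pair $i<j$ of off-diagonal entries and one block for all the diagonal entries. The off-diagonal blocks are the same for U(N) and SU(N).

\subsection{Off-diagonal fluctuations}

Fix $i<j$, and let $q_\mu$ and $\lambda$ denote the $ij$ entries of the ordinary fluctuations. Let $U$ be the operator on these entries defined by $\partial_hU=\cT U$ and $U|_{h=0}=1$, so that $\Lambda=U\lambda$.

On the $ij$ entry, the second term on the right-hand side of eq.~\eqref{vflow} is multiplication by the constant matrix $-\frac12(F_i+F_j)\theta$, which commutes with $\cT$. Define a constant matrix $L$ by
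\begin{equation}\label{L}
\partial_hL=-\tfrac12(F_i+F_j)\theta L,\qquad L|_{h=0}=1 .
\end{equation}
Eq.~\eqref{vflow} without its last term is solved by $U(Lq)_\mu$. By eq.~\eqref{Dflow}, $\hat D_\mu U\phi$ solves the same equation for any $\phi$, with initial value $D_\mu\phi$. Therefore
\begin{equation}\label{intertwine}
\hat D_\mu U=U(LD)_\mu,\qquad v_\mu=U(Lq)_\mu+\hat D_\mu\sigma .
\end{equation}
In the second formula $\sigma$ solves $(\partial_h-\cT)\sigma=\chi(v)$ and vanishes at $h=0$; one checks it with eq.~\eqref{Dflow}. Taking the commutator of the first formula, and integrating the trace of eq.~\eqref{L} with the help of $\partial_h\ln w_i=\frac12{\rm tr}(F_i\theta)$, we find
\begin{equation}\label{detL}
L(f_i-f_j)L^T=F_i-F_j,\qquad \det L=\frac1{w_iw_j}.
\end{equation}

The operator $U$ is unitary up to a constant. Indeed, since the background is linear in $x$, $\{A_\rho,\cdot\}_\star$ is a hermitian operator linear in $x$ and $\partial$, and $\partial_\sigma+\hat D_\sigma$ is an antihermitian one. Hence $\cT+\cT^\dagger$ is a sum of commutators of such operators, which is a number. It follows that $U^\dagger U$ is a number too.

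We can now evaluate the quadratic action. The second variation of the Seiberg-Witten map multiplies $\hat D_\mu F^{\mu\nu}=0$, and the term $\hat D_\mu\sigma$ drops out by gauge invariance. What is left has the commutative form, written in terms of $\hat D_\mu$ and $F_i-F_j$. By eqs.~\eqref{intertwine} and \eqref{detL}, it equals a constant times the commutative quadratic action with
\[
D\to LD,\qquad q\to Lq,\qquad f_i-f_j\to L(f_i-f_j)L^T .
\]
This is the commutative action in a flat metric with constant inverse vierbein $L$ and volume element $1/\det L$. We fix the gauge with the background gauge of that metric. The overall constant does not affect the one-loop pole.

In the commutative theory the pole is $\frac{3N}{32\pi^2\epsilon}\Tr f\cdot f$ for traceless $f$ \cite{MT}, to which each pair $i<j$ contributes $\frac3{32\pi^2\epsilon}(f_i-f_j)\cdot(f_i-f_j)$. The contribution of the pair in the noncommutative theory is therefore
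\begin{equation}\label{pair}
\frac3{32\pi^2\epsilon}\,w_iw_j\,(F_i-F_j)\cdot(F_i-F_j).
\end{equation}

A different Seiberg-Witten map leaves the background unchanged, since the covariant terms added to the fields vanish on it. It acts on the fluctuations by a covariant differential operator of the form $1+O(h)$, whose determinant is trivial in dimensional regularisation \cite{MTY}. So eq.~\eqref{pair} holds for every map.

\subsection{Diagonal fluctuations}

The diagonal fluctuations are neutral, and their quadratic action has constant coefficients. The gauge fields enter it only through their field strengths, so each vertex contains at least two powers of the loop momentum. Each gaugino vertex contains an odd number of them, by dimensional analysis, and hence at least one. In the Feynman gauge the ghosts are free.

Every integrand in the expansion in $h$ is thus a sum of homogeneous functions of the loop momentum of non-negative degree. A logarithmic divergence would require degree $-4$, so there is no pole. This is true whether or not the trace is among the fluctuations.

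\subsection{Final expression}

Summing eq.~\eqref{pair} over the pairs, we obtain for both U(N) and SU(N), to all orders in $h$,
\begin{equation}\label{pole}
\boxed{\;\cL^{\rm div}=\frac3{32\pi^2\epsilon}\Big[\sum_jw_j\sum_iw_i\,F_i\cdot F_i-\sum_iw_iF_i\cdot\sum_jw_jF_j\Big].\;}
\end{equation}
Without the gaugino the same derivation gives this formula with $3$ replaced by $11/3$.

Let $\Pf f=f_{01}f_{23}-f_{02}f_{13}+f_{03}f_{12}$, define $\Pf\theta$ in the same way with upper indices, and let $\tilde\theta_{\mu\nu}=\partial\Pf\theta/\partial\theta^{\mu\nu}$, so that $\tilde\theta\cdot\tilde\theta=-\theta\cdot\theta$. In four dimensions
\begin{equation}\label{w}
w_i=1-\frac h2\,\theta\cdot f_i+h^2\Pf\theta\,\Pf f_i,\qquad w_iF_i=f_i-h\,\tilde\theta\,\Pf f_i .
\end{equation}
The second identity is the derivative of the first with respect to $\theta$.

Consider first the terms of order $h$. Eq.~\eqref{K} can be written as $K(x;y,y)=\frac12(\theta\cdot x)\,y\cdot y-2(\tilde\theta\cdot x)\Pf y$. The coefficient of $h$ in the bracket of eq.~\eqref{pole} is then
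\[
N\sum_iK(f_i;f_i,f_i)-\sum_{i,j}K(f_j;f_i,f_i).
\]
Write $f_i=f_i'+b$ with $\sum_if'_i=0$. The densities of the four vertices \eqref{descendant} are
\begin{equation}\label{Vk}
\begin{aligned}
V_1&=-\tfrac12\textstyle\sum_iK(f_i';f_i',f_i'),\qquad & V_2&=-\tfrac12\textstyle\sum_iK(b;f_i',f_i'),\\
V_3&=-\textstyle\sum_iK(f_i';f_i',b), & V_4&=-\tfrac N2K(b;b,b).
\end{aligned}
\end{equation}
Those that are nonzero in $\cV$ are linearly independent on our backgrounds. In terms of them,
\begin{equation}\label{pole1}
\cL^{\rm div}\big|_{O(h)}=-\frac{3Nh}{16\pi^2\epsilon}\,(V_1+V_3).
\end{equation}

The coefficients of $V_1$ and $V_4$ agree with ref.~\cite{MT}. For the mixed terms that paper has $2(V_2+V_3)$ where we find $3V_3$. The two expressions coincide when $\theta$, $b$ and $f'$ all lie in one plane, but not in general. Our value has a simple interpretation. A constant U(1) field only changes the metric and the coupling seen by the SU(N) fields, through $V_3$ and $V_2$ respectively. The one-loop pole depends on the metric but not on the coupling. The conclusion of ref.~\cite{MT} about U(N) is not affected by this difference.

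For traceless backgrounds, eqs.~\eqref{pole} and \eqref{w} give, to all orders in $h$,
\begin{equation}\label{poleSUN}
\cL^{\rm div}=-\frac{3Ng^2}{16\pi^2\epsilon}\,\cL+\frac{3h^2}{32\pi^2\epsilon}\,\cP\,\Big[(\theta\cdot\theta)\,\cP-2g^2\Pf\theta\;\cL\Big],\qquad \cP=\sum_i\Pf f_i .
\end{equation}

\section{Analysing renormalisability}

\subsection{The first-order vertex to all loops}

We now return to first order in $h$ and work in the space $\cO_\hbar$ of subsection \ref{framework}.

\paragraph{Multiplicative renormalisation.} Consider the operators in $\cO^-$ of dimension $9/2$, R-charge $-1$ and spin $(\frac12,0)$. They contain at least three fields, so they consist of exactly three gauginos and are of the form \eqref{X}. The four operators \eqref{Xk} are a basis for them. From now on $X_k$ denotes the renormalised operator. Since the $X_k$ differ in their U(1) content they cannot mix, and $\cC X_k$ is a multiple of $X_k$. We define
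\begin{equation}\label{Ok}
O_k=\theta^{\alpha\beta}\bar Q^2Q_\alpha X_{k\beta}\in\cO^-_\hbar ,
\end{equation}
using the quantum supercharges. As $\cC$ commutes with them, each $O_k$ is multiplicatively renormalised to all loops, with the anomalous dimension of $X_k$.

\paragraph{Supersymmetry.} Eq.~\eqref{algebra} gives $\bar QO_k=0$. To compute $QO_k$, let $Y_k=Q^\alpha X_{k\alpha}$. This is a C-odd scalar of dimension $5$ and R-charge $-2$. Classically any such operator has the form $\bar f^A_{\da\db}\bar\lambda^{B\da}\bar\lambda^{C\db}$, contracted with a tensor antisymmetric in $B,C$.

For SU(N) the only such tensor is the structure constant, which gives a C-even operator. Hence $Y_1=0$ to all loops. For U(N) there is exactly one C-odd operator, so each $Y_k$ is a multiple of $\bar u^\da\bar Q_\da\bar S$, where $\bar S$ is the renormalised $\bar\lambda^a\bar\lambda^a$. Now $Q\bar S=0$, since there is no operator of dimension $7/2$ and R-charge $-3$. Using the free equation of motion of $\bar u$,
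\[
Q_\beta(\bar u^\da\bar Q_\da\bar S)\propto\bar u^\da\partial_{\beta\da}\bar S=\partial_{\beta\da}(\bar u^\da\bar S).
\]
So $Q_\beta Y_k=0$ in $\cV_\hbar$ in all cases. The $Q$'s anticommute, and therefore $Q_\gamma Q_\alpha X_{k\beta}\propto\varepsilon_{\gamma\alpha}Q_\beta Y_k$. Since $Q$ commutes with $\bar Q^2$ in $\cV_\hbar$, we arrive at
\begin{equation}\label{QO}
Q_\gamma O_k=\bar Q_{\dot\gamma}O_k=0\quad\text{in }\cV_\hbar .
\end{equation}

\paragraph{The Slavnov-Taylor identity.} Eq.~\eqref{QO} implies the full identity. On polynomials in the constant ghosts with coefficients in $\cO_\hbar^-$, the operator $\cB$ induces a differential $d+\hat\delta+\iota$. Here $d\propto\xi^\mu\partial_\mu$, $\hat\delta=\zeta Q+\bar\zeta\bar Q$ and $\iota\propto(\zeta\sigma^\mu\bar\zeta)\,\partial/\partial\xi^\mu$. Put $\omega_4=\xi^0\xi^1\xi^2\xi^3O_k$ and consider the descent equations
\[
d\omega_{p-1}+\hat\delta\omega_p+\iota\omega_{p+1}=0,\qquad p=4,\dots,0,
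\]
where $\omega_p$ has degree $p$ in $\xi$. The first is solvable by eq.~\eqref{QO}. In each of the others the last two terms are $d$-closed by nilpotency, and hence $d$-exact by appendix A. Thus $\sum_p\omega_p$ is a cocycle.

Its representative can be corrected, order by order in the constant ghosts, to a cocycle of $\cB$ itself, because the obstructions lie in the vanishing groups $H^k(s)$, $k<0$. The coefficient of $\xi^0\xi^1\xi^2\xi^3$ in this cocycle is $\cB$-closed up to a total derivative. Integrating it, multiplying by $\kappa$ and adding the parity image, we obtain a renormalised insertion $I_k$ with
\begin{equation}\label{BI}
\cB I_k=0 .
\end{equation}
At tree level and with the sources set to zero, $I_k$ reduces to $V_k$. Terms proportional to the equations of motion can be adjusted by adding $\cB$-exact insertions.

\subsection{Renormalisation of the SU(N) theory}\label{SUN}

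By eqs.~\eqref{descendant} and \eqref{BI}, the functional
\[
\Gamma_\theta=\Gamma+\frac h{g^2}I_1
\]
is a renormalised effective action for the Seiberg-Witten theory. It satisfies the gauge and supersymmetry identities at first order in $h$, to all loops.

Let us find the freedom left in its counterterms. At order $h^0$ they renormalise $g$ and the fields \cite{MPW,Capri}. At order $h$, an invariant counterterm at any loop order is a C-odd local functional $\Delta$ annihilated by the classical Slavnov-Taylor operator. By appendix A, its $\zeta$-independent part defines a class in $\cV$, up to an $s_0$-exact term. The terms linear in $\zeta$ and $\bar\zeta$ say that this class is supersymmetric. By section 3 it is then a multiple of $V_1$.

Subtract from $\Delta$ that multiple of the tree-level $I_1$, together with the exact term. What remains is of positive order in $\zeta,\bar\zeta$, so its coefficients have negative gauge ghost number. By appendix A it can be removed, order by order in $\zeta,\bar\zeta$, by further exact terms. Exact terms are redefinitions of the fields and their sources. Hence $\Delta$ consists of a renormalisation of $h$ and a field redefinition.

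It remains to find the running of $h$. Eq.~\eqref{Ok} shows that, at $\zeta=\bar\zeta=0$ and modulo BRST-exact insertions,
\begin{equation}\label{CS}
\cC\,(I_1/g^2)=-\gamma_1(g)\,I_1/g^2 ,
\end{equation}
where $\gamma_1$ is a power series in $g^2$. By eq.~\eqref{pole1}, the one-loop pole of $V_1/g^2$ is absorbed by the commutative renormalisation of $g$. Thus $\gamma_1=O(g^4)$, in agreement with ref.~\cite{MT}. Since $\beta$ starts at order $g^3$,
\begin{equation}\label{phi}
\varphi_1(g)=\exp\int_0^g\frac{\gamma_1(g')}{\beta(g')}\,dg'=1+O(g^2)
\end{equation}
is a power series in $g^2$. Replacing $I_1$ by $\varphi_1I_1$ is a finite redefinition of $h$, and it sets the right-hand side of eq.~\eqref{CS} to zero.

We have shown that \emph{for every $N\geq3$ the SU(N) theory is renormalisable to all loops at first order in $\theta$, that its supersymmetry is free of anomalies at this order, and that $h$ can be defined so that it does not run.}

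\subsection{Renormalisation of the U(N) theory}

For U(N) the four insertions $I_k$ are separately invariant and multiplicatively renormalised. We keep the normalisation of the free U(1) fields fixed. Eq.~\eqref{pole1} then shows that $I_1/g^2$, $I_3/g^2$, $I_2$ and $I_4$ have no one-loop anomalous dimension.

The ratio of the coefficients of $V_3$ and $V_2$ in the action therefore runs like $1/g^2$. This ratio is unchanged by a rescaling of $h$ or of the U(1) fields, and in eq.~\eqref{descendant} it equals one. So for $N\geq2$ the Seiberg-Witten action is not renormalisable, as found in ref.~\cite{MT}, and at least one more parameter is needed.

One is enough. Let $\bar S_{SU(N)}$ and $\bar S_{U(1)}$ be the two parts of $g^2S^{(0)}$, and consider
\begin{equation}\label{Sext}
S_{g,e}=\frac1{g^2}\Big[\bar S_{SU(N)}+h(V_1+V_3)\Big]+\frac1{e^2}\Big[\bar S_{U(1)}+h(V_2+V_4)\Big].
\end{equation}
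For $e=g$ this is the Seiberg-Witten action, up to a field redefinition. The anomalous dimensions $\gamma_k$ of its four vertices do not depend on $e$, because no U(1) field propagates in a loop. They are all $O(g^4)$. We may therefore multiply each $I_k$ by a factor $\varphi_k$ defined as in eq.~\eqref{phi}. The functional
\[
\Gamma+\frac h{g^2}(\varphi_1I_1+\varphi_3I_3)+\frac h{e^2}(\varphi_2I_2+\varphi_4I_4)
\]
then satisfies the Slavnov-Taylor identity at first order in $h$. It is also annihilated by $\cC$, at $\zeta=\bar\zeta=0$ and modulo BRST-exact insertions.

Hence \emph{for every finite $N$ the action \eqref{Sext} is renormalisable to all loops at first order in $\theta$}. In this scheme the renormalisation group preserves the form \eqref{Sext}: $g$ runs as in the commutative theory, while $e$ and $h$ stay fixed.

\subsection{Second order in $\theta$}

On the backgrounds of section 4, the one-loop counterterms available in the SU(N) theory have the density
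\begin{equation}\label{ct}
\big(-2\delta Z_g+\delta Z_h\,h\partial_h\big)\cL ,
\end{equation}
where $1+\delta Z_g$ and $1+\delta Z_h$ multiply $g$ and $h$. This would have to cancel eq.~\eqref{poleSUN}. The terms of order $h^0$ fix $\delta Z_g$, and this value cancels the whole first term of that equation.

Suppose that $\theta$ is not light-like, that is, $\theta\cdot\theta$ and $\Pf\theta$ are not both zero. There is then a frame in which its only components are $\theta^{12}=\vartheta$ and $\theta^{03}=\vartheta'$, not both zero. Take the $f_i$ to have only the components $f_{i\,12}=B_i$ and $f_{i\,03}=E_i$. The second term of eq.~\eqref{poleSUN} is
\begin{equation}\label{extra}
\frac{3h^2}{16\pi^2\epsilon}\sum_jB_jE_j\,\Big[(\vartheta^2-\vartheta'^2)\sum_iB_iE_i+\vartheta\vartheta'\sum_i(B_i^2-E_i^2)\Big]+O(h^3).
\end{equation}
If $\vartheta\neq0$, set $E_i=0$. Eq.~\eqref{extra} vanishes, whereas the $h^2$ term of $\cL$, which is $-h^2\vartheta^2\sum_iB_i^4/g^2$, does not. This forces $\delta Z_h=0$. If $\vartheta=0$, the same follows by setting $B_i=0$. No counterterm is then left to cancel eq.~\eqref{extra}, which is a nonzero polynomial in $B_i$ and $E_i$ for every $N\geq2$.

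The case $\vartheta'=0$ makes this especially clear. The classical density is
\[
\cL=-\frac1{g^2}\sum_i\Big[\frac{B_i^2}{1-h\vartheta B_i}-(1-h\vartheta B_i)E_i^2\Big],
\]
which has no term $h^2B^2E^2$ at all. The divergence contains $h^2\vartheta^2(\sum_iB_iE_i)^2$.

We conclude that \emph{for every $N\geq2$, every Seiberg-Witten map and every $\theta$ that is not light-like, the SU(N) theory is not renormalisable at order $\theta^2$.} The same holds for the pure gauge theory, where only the overall coefficient changes. If $\Pf\theta\neq0$ and $N\geq3$, the term proportional to $\cP\cL$ in eq.~\eqref{poleSUN} leaves an unabsorbed divergence at every higher order in $\theta$ as well.

\section{Conclusions}

The one-loop renormalisability found in ref.~\cite{MT} for noncommutative SU(N) super Yang-Mills theory is the first term of an all-loop statement. At first order in $\theta$ the theory is supersymmetric, and its only new vertex descends from the operator $d_{abc}\lambda^a\bar\lambda^b\bar\lambda^c$. No other operator has the same quantum numbers, so the vertex is multiplicatively renormalised at every loop order and for every $N\geq3$. For U(N) there are four such operators, and one further coupling suffices to accommodate their running.

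This does not extend to higher orders in $\theta$. The one-loop divergence on constant Cartan backgrounds contains double-trace terms, starting at order $\theta^2$, which cannot be absorbed. They lack the factor $N$ of the single-trace term. For Green functions with a fixed number of external fields they are thus subleading at large $N$, in keeping with ref.~\cite{MT}.

Our results are perturbative, and they refer to the action \eqref{S} with the trace in the fundamental representation. For light-like $\theta$ the additional terms in eq.~\eqref{poleSUN} vanish, so constant Cartan backgrounds do not decide the question at second order. That case remains open.

\appendix
\section{On-shell operators modulo total derivatives}

Using the equations of motion and the commutators of covariant derivatives, any element of $\cO$ can be written uniquely as an invariant polynomial in the covariant derivatives of $f,\lambda,\bar\lambda,\bar f$, symmetrised in their dotted and in their undotted indices \cite{Brandt}. In this basis $\partial_{\alpha\da}$ multiplies the amplitude of a term with $n$ fields by $P_{\alpha\da}=\sum_iz_{i\alpha}\tilde z_{i\da}$, up to terms with more fields. The treatment of total derivatives by commutative algebra follows ref.~\cite{HLMM}.

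\paragraph{Exactness.} Regard $z$ and $\tilde z$ as $2\times n$ matrices. The matrices $z$ of rank $r$ form a family of dimension $r(n+2-r)$, and for each of them the condition $P=0$ leaves $2(n-r)$ parameters in $\tilde z$. For $r=0,1,2$ the totals are $2n$, $3n-1$ and $4n-4$. When $n\geq3$, the set $P=0$ therefore has codimension four. The four components of $P$ are then a regular sequence in the polynomial ring, and their Koszul complex is exact except in top degree.

This remains true after fixing the helicities, the colour representation, the C-parity and the permutation symmetry, since each condition selects a direct summand. All terms in $\cO^-$ have $n\geq3$. Given a closed $p$-form with $p<4$ and coefficients in $\cO^-$, we can thus remove its terms with fewest fields by subtracting an exact form. At fixed dimension the number of fields is bounded, so the process ends. Hence $d$ is exact on forms of degree $p<4$ with coefficients in $\cO^-$. Working order by order in $\hbar$, the same holds for $\cO^-_\hbar$.

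\paragraph{Amplitudes.} Suppose that the 4-form $V=dJ$ has no terms with fewer than $n$ fields. By the same subtraction, $J$ can be chosen without such terms. The $n$-field amplitude of $V$ then lies in the ideal generated by $P$. Conversely, if the amplitude lies in that ideal, subtracting a total derivative leaves only terms with more than $n$ fields. These are the properties used in subsection \ref{classification}.

\paragraph{Integrated functionals for SU(N).} By the algebraic Poincar\'e lemma, the cohomology of $s_0$ on C-odd local functionals at ghost number $k$ equals that of $s_0+d$ on local forms at total degree $k+4$ \cite{BBH}. We compute the latter by taking first the cohomology of $s_0$, given by (iv) in subsection \ref{framework}. In total degree at most four the only ghost factors are $1$ and $\Tr c^3$. Both are C-even, so their coefficients are forms with values in $\cO^-$. The cohomology of $d$ on these vanishes below form degree four, and in degree four it is $\cV$. The cohomology on C-odd functionals is therefore zero for $k<0$ and equal to $\cV$ for $k=0$, as used in subsection \ref{SUN}.

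\end{document}
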